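\documentclass[a4paper]{amsart}

\usepackage{amssymb,mathtools}
\usepackage{tikz-cd}
\usepackage[colorlinks]{hyperref}

\newcommand{\Set}{\mathbf{Set}}
\newcommand{\CAT}{\mathbf{CAT}}
\newcommand{\Pretop}{\mathbf{Pretop}}
\newcommand{\Act}{\mathbf{Act}}
\newcommand{\Sub}{\mathbf{Act}^{\mathrm{sub}}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ult}[1]{{\textstyle\prod_{#1}}}
\newcommand{\sbar}{\bar\sigma}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\sInd}{sInd}
\DeclareMathOperator{\Gal}{Gal_L}
\DeclareMathOperator{\Autf}{Autf}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
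\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Stone duality for first-order logic via ultrapowers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Makkai's Stone duality recovers a first-order theory from its category of models, equipped with all ultraproducts. We show that ultrapowers suffice. If a theory has finitely many completions, each with finite Lascar group, then its definable sets are exactly the set-valued functors on models that commute with the action of the monoidal category of ultrafilters. An arbitrary theory is recovered from this action up to parameters. By contrast, ultraproducts without their associativity isomorphisms do not determine a theory.
\end{abstract}

\maketitle

\section*{Introduction}

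A compact Hausdorff space is an algebra for the ultrafilter monad, and none of its structure is visible in its unary operations, since the limit of a constant family is that constant. One dimension higher, the situation changes. The operations of an \emph{ultracategory} are abstract ultraproducts, and the unary ones are the \emph{ultrapowers} $M\mapsto M^\mu$, which are far from trivial. The purpose of this paper is to show that, for classical first-order logic, these unary operations carry almost all of the information, and to identify what they miss.

The background is a question of Lascar \cite{Las82}: to what extent is a theory $T$ determined by the category $\Mod(T)$ of its models and elementary embeddings? Lascar showed that $T$ is determined if it is $\aleph_0$-categorical and its Galois groups over finite sets are trivial. In general more structure is needed. Makkai \cite{Mak87} proved that $T$ is recovered from the ultraproduct functors on $\Mod(T)$ together with a class of transformations between their composites, and Lurie \cite{Lur18} replaced this class by a short list of axioms. Hamad \cite{Ham25a} and Tarantino and Wrigley \cite{TW25} then presented ultracategories, or a weakening of them, as colax algebras for pseudomonads on $\CAT$. The reconstruction theorem has since been extended to toposes with enough points \cite{Saa25,Ham25b,GMT25}.

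All of these reconstruction theorems use operations of every arity, and the amount of data involved is a recognised drawback (see e.g.\ \cite{Ye26}). This remains so if one keeps only a single saturated model, as \cite{GMT25} permits, because composition in an ultraconvergence space still requires ultraproducts of \emph{families} of embeddings. Results that use less have needed other assumptions. Han \cite{Han18} shows that ultraproducts and diagonal embeddings suffice for $\aleph_0$-categorical theories. Andr\'eka, Madar\'asz, N\'emeti and Sz\'ekely \cite{AMNS22} need only isomorphisms and ultraproducts, but they retain the underlying sets of the models.

The structure that we keep is much simpler. Ultrafilters form a monoidal category $\U$, studied by Blass \cite{Bla70} and Garner \cite{Gar20}, whose underlying category appears in \cite[\S 2]{TW25} as the free weak ultracategory $\tilde\beta(1)$ on one object. Taking ultrapowers is an action of $\U$ on $\Mod(T)$. In place of the ultracompletion pseudomonad $\tilde\beta$, we thus consider only $\tilde\beta(1)\times(-)$, and in place of ultrafunctors we consider \emph{equivariant} functors.

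The action gives no evident access to the ultraproduct $K^\mu\to N^\mu$ of a family of embeddings $f_i\colon K\to N$, and this is the main difficulty. Our key observation is that an equivariant functor respects such ultraproducts automatically as soon as the $f_i$ agree on a submodel. By a Ramsey-type argument, any such family can be turned into a constant one using only single embeddings and families of reindexing maps between ultrapowers. What is left over is measured by the \emph{Lascar group}, the quotient of the automorphism group of a monster model by the subgroup generated by the automorphisms that fix a submodel.

\subsection*{Our contribution}
Write $\Def(T)$ for the pretopos of definable sets of $T$, imaginaries included, and $\Act$ for the 2-category of categories with an action of $\U$ and equivariant functors. Our main results are as follows.

\begin{theorem*}[\ref{thm:main}, \ref{cor:duality}, \ref{thm:general}, \ref{cor:structures} and \ref{thm:rigid}]
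Let $T$ be a first-order theory.
\begin{enumerate}
\item If $T$ has finitely many completions, each with finite Lascar group, then evaluation is an equivalence
\[ \Def(T)\simeq \Act(\Mod(T),\Set). \]
Moreover, $\Pretop(P,\Def(T))\simeq\Act(\Mod(T),\Mod(P))$ for every small pretopos $P$, and the action determines $T$ up to bi-interpretability.
\item For arbitrary $T$, the equivariant functors $\Mod(T)\to\Set$ are the compatible families of sets definable with parameters. Every structure is determined, up to bi-interpretability with parameters, by the action on its category of elementary extensions.
\item If $T$ is complete, its language is finite, and its models have no non-trivial definable automorphisms, then the action determines $T$ up to bi-interpretability, whatever its Lascar group.
\end{enumerate}
\end{theorem*}

We prove (1) in a stronger form, for directed unions of definable sets, and in that form the hypothesis is necessary as well as sufficient. The last step of the proof invokes Lurie's theorem; what is new is that its input can be manufactured from ultrapowers. On the way we show that, in any complete theory, the stabilisers of two submodels generate all Lascar strong automorphisms (Lemma \ref{lem:two}).

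We also show that the opposite economy is impossible. There are two strongly minimal theories that are not bi-interpretable, although their categories of models are equivalent compatibly with all ultraproducts and all reindexing maps (Theorem \ref{thm:pre}). In particular, Makkai's \emph{pre-ultracategories} do not determine theories. This strengthens the examples in \cite{Han18} of pre-ultrafunctors that are not ultrafunctors.

\subsection*{Overview}
The argument is organised as follows.
\begin{enumerate}
\item Section \ref{sec:prelims} introduces the action and states the results that we quote.
\item Section \ref{sec:types} contains two lemmas of pure model theory.
\item In Section \ref{sec:families}, we use them to show that equivariant functors respect ultraproducts of embeddings.
\item In Section \ref{sec:extension}, we pass from ultraproducts of embeddings to ultraproducts of models.
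\item The reconstruction theorems are deduced in Section \ref{sec:reconstruction}.
\item Section \ref{sec:sharp} shows by examples which ingredients cannot be discarded.
\end{enumerate}

\section{Theories and their ultrapowers}\label{sec:prelims}

In this section we set up the action of ultrafilters on models, and we record the facts from the literature on which the proofs depend.

\subsection{Definable sets}
A \emph{theory} is a classical finitary first-order theory, possibly many-sorted and incomplete. An \emph{embedding} is always an elementary embedding. The objects of the syntactic pretopos $\Def(T)$, which we call \emph{definable sets}, are the finite disjoint unions of quotients of formulas by definable equivalence relations. No parameters are allowed unless we say so. For a small pretopos $P$ we put $\Mod(P)\coloneqq\Pretop(P,\Set)$, and we identify $\Mod(T)$ with $\Mod(\Def(T))$. An \emph{interpretation} is a morphism of pretoposes, and $T,T'$ are \emph{bi-interpretable} if $\Def(T)\simeq\Def(T')$.

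The elementary diagram of a model $M$ of $T$ is denoted by $T_M$. Thus $\Mod(T_M)$ is the coslice $M/\Mod(T)$, and $\Def(T_M)$ consists of the sets definable with parameters from $M$. We use elementary amalgamation freely. We also use the existence of coheirs: a type over a model $M$ is finitely satisfiable in $M$, and a type finitely satisfiable in $M$ extends to a complete type with the same property over any larger set.

Let $\Sh(T)$ be the topos of sheaves on $\Def(T)$ for the coherent topology. A sheaf $X$ has a stalk $X(M)$ at each model, and taking stalks preserves colimits and finite limits. A sheaf is \emph{strict ind-definable} if it is a directed union of definable subobjects. These sheaves span a full subcategory $\sInd(T)$ of $\Sh(T)$.

\subsection{The action of ultrafilters}
Given an ultrafilter $\mu$ on a set $I$, we write $\ult\mu X_i$ for the ultraproduct of a family of sets, $[x_i]$ for its elements, and $X^\mu$ for the ultrapower. A \emph{map of ultrafilters} $h\colon(J,\nu)\to(I,\mu)$ is a function $h\colon J\to I$ with $h_*\nu=\mu$. It induces an injective \emph{reindexing map}
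\[ h^*\colon \ult\mu X_i\to\ult\nu X_{h(j)},\qquad [x_i]\mapsto[x_{h(j)}]. \]
The map from $\mu$ to the ultrafilter $1$ on a point induces the diagonal $\delta_X\colon X\to X^\mu$. The tensor product $\mu\otimes\nu$ consists of those $S\subseteq I\times J$ for which $\{i\mid\{j\mid (i,j)\in S\}\in\nu\}\in\mu$, so that $X^{\mu\otimes\nu}\cong(X^\nu)^\mu$.

\begin{definition}
Let $\U$ be the opposite of the category of ultrafilters and their maps, with the monoidal structure $(\otimes,1)$. A \emph{$\U$-category} is a category $C$ with an action $\U\times C\to C$, written $(\mu,M)\mapsto M^\mu$. We treat the coherent isomorphisms $M^1\cong M$ and $M^{\mu\otimes\nu}\cong(M^\nu)^\mu$ as identities.
\end{definition}

By \L o\'s's theorem, $\Mod(P)$ is a $\U$-category for every small pretopos $P$.

\begin{definition}
A functor $F\colon C\to D$ between $\U$-categories is \emph{colax equivariant} when equipped with arrows $\sigma_{\mu,M}\colon F(M^\mu)\to F(M)^\mu$, natural in $\mu$ and $M$, such that $\sigma_{1,M}$ is the identity and the following triangle commutes:
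\[\begin{tikzcd}
F((M^\nu)^\mu) \ar[r,"\sigma_{\mu,M^\nu}"] \ar[dr,"\sigma_{\mu\otimes\nu,M}"'] & F(M^\nu)^\mu \ar[d,"(\sigma_{\nu,M})^\mu"]\\
& (F(M)^\nu)^\mu .
\end{tikzcd}\]
It is \emph{equivariant} if every $\sigma_{\mu,M}$ is invertible. When $D=\Set$, it is \emph{subequivariant} if every $\sigma_{\mu,M}$ is injective. Taking as arrows the natural transformations that commute with $\sigma$, we obtain categories $\Act(C,D)$ of equivariant functors and $\Sub(C,\Set)$ of subequivariant functors.
\end{definition}

We omit subscripts on $\sigma$ where possible. Naturality in $\mu$ gives
\begin{equation}\label{eq:diag}
\sigma\circ F(\delta_M)=\delta_{F(M)}.
\end{equation}
Each definable set is an equivariant functor $\Mod(T)\to\Set$. Passing to colimits, each sheaf is a colax equivariant functor, and each strict ind-definable set is subequivariant.

\begin{lemma}\label{lem:basic}
Let $I$ be a set.
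\begin{enumerate}
\item For ultrafilters $(J_i,\nu_i)_{i\in I}$, there is an ultrafilter $\lambda$ with maps $\lambda\to\nu_i$ for all $i$.
\item For embeddings $(e_i\colon M_i\to N_i)_{i\in I}$, there are an ultrafilter $\nu$ and embeddings $r_i\colon N_i\to M_i^\nu$ with $r_ie_i=\delta_{M_i}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), extend the product filter on $\prod_iJ_i$ to an ultrafilter. For a single embedding, (2) is the Frayne--Scott lemma \cite[\S 4.3]{CK90}. The general case follows by reindexing along the maps given by (1).
\end{proof}

\subsection{Ultrafunctors}
A \emph{left ultrafunctor} $F\colon\Mod(T)\to\Set$ \cite[Definition 1.4.1]{Lur18} is a functor with maps $\sbar_\mu\colon F(\ult\mu M_i)\to\ult\mu F(M_i)$, one for each ultrafilter and each family of models, subject to three axioms.
\begin{enumerate}
\item[(L0)] The map $\sbar_\mu$ is natural in the family $(M_i)$.
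\item[(L1)] If $\mu$ is principal at $i_0$, then $\sbar_\mu$ is the identity of $F(M_{i_0})$ under the canonical identifications.
\item[(L2)] Let $(\nu_i)_{i\in I}$ be ultrafilters on $J$, let $\rho\coloneqq\{S\mid\{i\mid S\in\nu_i\}\in\mu\}$, and let $\Delta\colon\ult\rho X_j\to\ult\mu\ult{\nu_i}X_j$ be the map $[x_j]\mapsto[[x_j]_j]_i$. Then
\[ (\ult\mu\sbar_{\nu_i})\circ\sbar_\mu\circ F(\Delta)=\Delta\circ\sbar_\rho. \]
\end{enumerate}

\begin{theorem}[{\cite[Theorem 2.2.2]{Lur18}}]\label{thm:lurie}
Taking stalks is an equivalence from $\Sh(T)$ to the category of left ultrafunctors $\Mod(T)\to\Set$ and natural transformations commuting with $\sbar$.
\end{theorem}

On constant families, the maps $\sbar$ of a sheaf are its maps $\sigma$.

\begin{theorem}[{\cite[Theorem 7.1.8]{MR77}}]\label{thm:MR}
A morphism of small pretoposes that induces an equivalence between their categories of models is an equivalence.
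\end{theorem}

\subsection{The Lascar group}\label{ssec:lascar}
Let $T$ be complete. A \emph{monster model} is a $\kappa$-saturated, strongly $\kappa$-homogeneous model $\MM$, where $\kappa>2^{|T|}$. Its \emph{submodels} are its elementary substructures of size less than $\kappa$. We write $G$ for its automorphism group and $G_A$ for the pointwise stabiliser of a set $A$. The subgroups $G_M$, for $M$ a submodel, generate a normal subgroup $\Autf(\MM)$. The \emph{Lascar group} $\Gal(T)\coloneqq G/\Autf(\MM)$ does not depend on the choice of $\MM$.

Fix a complete type $p$ over $\emptyset$, possibly in infinitely many variables. Join two realisations of $p$ by an edge if they lie on an infinite indiscernible sequence. Adjacent tuples have the same type over some submodel, and the components of this graph are the orbits of $\Autf(\MM)$ (see \cite[\S 1.1]{KMS14}).

\begin{theorem}[{\cite{New03}, see \cite[Fact 1.1]{KMS14}}]\label{thm:newelski}
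If every component of this graph has infinite diameter, then there are at least $2^{\aleph_0}$ components.
\end{theorem}

\begin{theorem}[{\cite{CCY21}}]\label{thm:CCY}
For complete $T$, the groupoid obtained by inverting all arrows of $\Mod(T)$ is connected, and its vertex group is isomorphic to $\Gal(T)$.
\end{theorem}

\begin{definition}
A theory \emph{has finite Lascar groupoid} if it has finitely many completions and each of them has a finite Lascar group.
\end{definition}

By Theorem \ref{thm:CCY}, this is a property of the bare category $\Mod(T)$.

\begin{example}\label{ex:trivial}
If $T$ is complete and the definable closure of $\emptyset$ is a model, then every automorphism fixes a submodel, so $\Gal(T)$ is trivial. This applies to every elementary diagram $T_M$, to real closed fields, and to the completions of Peano arithmetic. The theories of an infinite set, of a dense linear order and of the random graph also have trivial Lascar groups.
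\end{example}

\section{Two lemmas on types}\label{sec:types}

The results of this section make no mention of ultrapowers. The first will deal with families of embeddings that agree on a submodel, and the second will allow us to change the submodel.

\subsection{Making a family monochromatic}
Think of the type of a tuple in an expanded language as its colour. The next lemma produces a configuration that displays every colour, but has a copy which is monochromatic.

\begin{lemma}\label{lem:ramsey}
Let $M$ be an $L$-structure and let $M^\sharp$ be an expansion of $M$ to a language $L^\sharp$. Let $q(x)$ be a complete $L$-type over $M$, with $x$ possibly infinite, and let $Z$ be the set of complete $L^\sharp$-types over $M$ that extend $q$. Then there are $z_*\in Z$ and families $(a_z)_{z\in Z}$, $(b_z)_{z\in Z}$ in an elementary extension of $M^\sharp$ such that:
\begin{enumerate}
\item $a_z$ realises $z$ and $b_z$ realises $z_*$, for every $z\in Z$;
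\item $(a_z)_{z\in Z}$ and $(b_z)_{z\in Z}$ have the same $L$-type over $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
The set $Z$ is non-empty because $q$ is finitely satisfiable in $M$. We work in a sufficiently saturated elementary extension of $M^\sharp$.

We first claim that, for each tuple $a$, there is a complete $L$-type $r(x,y)$ over $M$ such that $r(x,a)\cup z(x)$ is consistent for \emph{every} $z\in Z$. Choose an ultrafilter $W$, on the set of tuples from $M$ of the same sorts as $a$, that contains the solution set in $M$ of each formula of the $L^\sharp$-type of $a$ over $M$. Put
\[ r\coloneqq\{\varphi(x,y)\in L(M)\mid \{m\mid \varphi(x,m)\in q\}\in W\}. \]
This set is closed under conjunction and contains each formula or its negation. Suppose that $\varphi\in r$ and $\psi\in z$ are such that $\varphi(x,a)\wedge\psi(x)$ has no solution. Then for $W$-almost all $m$, the formula $\varphi(x,m)\wedge\psi(x)$ has no solution and yet belongs to $z$. This is absurd, and the claim follows.

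We now construct tuples $a_\alpha,b_\alpha$ by transfinite recursion, in such a way that $a_{<\alpha}$ and $b_{<\alpha}$ always have the same $L$-type over $M$. We write $z_\alpha,z'_\alpha\in Z$ for the $L^\sharp$-types of $a_\alpha,b_\alpha$. At stage $\alpha$, let $r$ be given by the claim for $a_{<\alpha}$. Then $r(x,b_{<\alpha})$ is consistent and contains $q$. Let $b_\alpha$ realise it; this determines $z'_\alpha$.

If there is $z\in Z$ such that the pair $(z,z'_\alpha)$ has not occurred at an earlier stage, let $a_\alpha$ realise $r(x,a_{<\alpha})\cup z(x)$ and continue. Otherwise, stop. The pairs $(z_\alpha,z'_\alpha)$ are all distinct, so the construction stops at some stage $\alpha$. Put $z_*\coloneqq z'_\alpha$. For every $z\in Z$, the pair $(z,z_*)$ occurred at an earlier stage, and the tuples chosen at these stages are as required.
\end{proof}

\subsection{Generating the strong automorphisms}
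Let $T$ be complete, with monster model $\MM$. The proof of the next lemma uses the \emph{fundamental order} of Lascar and Poizat \cite{LP79}.

\begin{lemma}\label{lem:two}
There are submodels $M_1,M_2$ such that, for every submodel $M$,
\[ G_M\subseteq G_{M_2}G_{M_1}G_{M_2}G_{M_1}G_{M_2}. \]
In particular, $G_{M_1}$ and $G_{M_2}$ generate $\Autf(\MM)$.
\end{lemma}
\begin{proof}
Let $M_1$ be a submodel of size at most $|T|$, enumerated by a tuple $c$. For a submodel $M$, let $\cl(M)$ be the set of parameter-free formulas $\varphi(x,y)$ such that $\varphi(m,c)$ holds for some finite tuple $m$ from $M$. Thus $\cl(M')\subseteq\cl(M)$ if and only if $\tp(M'/c)$ is finitely satisfiable in $M$.

Every chain of sets $\cl(M_\alpha)$ has a lower bound of the same form. To see this, add constants for $c$ and predicates for an elementary substructure $P$. Consider the theory which prescribes the type of $c$ and says, for each $\varphi\notin\bigcap_\alpha\cl(M_\alpha)$, that $\varphi(x,c)$ has no solution in $P$. Each finite part of it holds in some $(\MM,M_\alpha,c)$. It therefore has a model of size at most $|T|$, whose reduct to the language of $T$ embeds in $\MM$ over $c$. By Zorn's lemma, we may choose $M_2$ with $\cl(M_2)$ minimal.

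Next we show that
\begin{equation}\label{eq:class}
\cl(M')\subseteq\cl(M)\quad\Longrightarrow\quad G_M\subseteq G_{M_1}G_{M'}G_{M_1}.
\end{equation}
Let $g\in G_M$. Extend $\tp(M'/c)$ to a complete type over $c\cup gc$ that is finitely satisfiable in $M$. It is realised by $kM'$ for some $k\in G_{M_1}$. The tuples $c$ and $gc$ have the same type over $M$, and hence, by finite satisfiability, over $kM'$. So there is $u\in kG_{M'}k^{-1}$ with $uc=gc$. Then $g\in uG_{M_1}$, which proves \eqref{eq:class}.

Finally, let $M$ be any submodel. Extend $\tp(M/M_2)$ to a complete type over $M_2\cup c$ that is finitely satisfiable in $M_2$. It is realised by $kM$ for some $k\in G_{M_2}$. Then $\cl(kM)\subseteq\cl(M_2)$, and equality holds by minimality. Now \eqref{eq:class} gives $kG_Mk^{-1}=G_{kM}\subseteq G_{M_1}G_{M_2}G_{M_1}$, and the lemma follows.
\end{proof}

\begin{corollary}\label{cor:bounded}
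If $\Gal(T)$ is finite, then $G=\Gamma\,(G_{M_1}G_{M_2})^n$ for some finite set $\Gamma\subseteq G$ and some integer $n$.
\end{corollary}
\begin{proof}
Let $c$ enumerate $M_1$. The graph of Subsection \ref{ssec:lascar} on the realisations of $\tp(c)$ has finitely many components, and $G$ permutes them transitively. By Theorem \ref{thm:newelski}, they have a finite diameter $d$. If $g\in\Autf(\MM)$, there is thus a product $u$ of at most $d$ automorphisms, each fixing a submodel, with $uc=gc$. Hence $g\in uG_{M_1}$. Apply Lemma \ref{lem:two} to each factor of $u$, and let $\Gamma$ be a set of coset representatives for $\Autf(\MM)$.
\end{proof}

\section{Ultraproducts of embeddings}\label{sec:families}

We now come to the central step, in which a functor that is only assumed to respect ultrapowers is shown to respect ultraproducts of embeddings. We begin with a consequence of \eqref{eq:diag}.

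\begin{lemma}\label{lem:equaliser}
Let $F\colon\Mod(T)\to\Set$ be colax equivariant. Then $F(e)$ is injective for every embedding $e\colon M\to N$. If $r\colon N\to M^\nu$ satisfies $re=\delta_M$, then every $y\in F(N)$ with $F(\delta_N)y=F(e^\nu r)y$ lies in the image of $F(e)$.
\end{lemma}
\begin{proof}
Such an $r$ exists by Lemma \ref{lem:basic}, and $\sigma F(r)F(e)=\delta_{F(M)}$ is injective. For the second claim, apply $\sigma$ to the given equation to obtain $\delta(y)=F(e)^\nu(\sigma F(r)y)$. Almost every coordinate of the right-hand side lies in the image of $F(e)$, so $y$ does too.
\end{proof}

\subsection{Good families}
For the rest of the section, fix a subequivariant functor $F\colon\Mod(T)\to\Set$ and an ultrafilter $\mu$ on a set $I$.

\begin{definition}
A family of embeddings $(f_i\colon K\to N)_{i\in I}$ is \emph{good} if the following square commutes:
\[\begin{tikzcd}[column sep=large]
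F(K^\mu)\ar[r,"F(\ult\mu f_i)"]\ar[d,"\sigma"'] & F(N^\mu)\ar[d,"\sigma"]\\
F(K)^\mu\ar[r,"\ult\mu F(f_i)"'] & F(N)^\mu .
\end{tikzcd}\]
\end{definition}

\begin{lemma}\label{lem:good}
\leavevmode
\begin{enumerate}
\item A family taking finitely many values is good.
\item If $(j_i\colon N\to N')$ is good, then $(f_i\colon K\to N)$ is good if and only if $(j_if_i)$ is good.
\item For any model $M$ and any maps of ultrafilters $h_i\colon\nu\to\lambda$, the family $(h_i^*\colon M^\lambda\to M^\nu)$ is good.
\end{enumerate}
\end{lemma}
\begin{proof}
A family as in (1) is constant almost everywhere, so it is good by naturality of $\sigma$. For (2), paste the two squares and note that $\ult\mu F(j_i)$ is injective by Lemma \ref{lem:equaliser}.

For (3), the function $h(i,j)\coloneqq(i,h_i(j))$ is a map of ultrafilters $\mu\otimes\nu\to\mu\otimes\lambda$, and $h^*=\ult\mu h_i^*$. Using the associativity axiom and naturality in the ultrafilter, we compute:
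\begin{align*}
(\sigma_\nu)^\mu\circ\sigma_\mu\circ F(\ult\mu h_i^*)
&=\sigma_{\mu\otimes\nu}\circ F(h^*)
 =h^*\circ\sigma_{\mu\otimes\lambda}\\
&=\ult\mu(h_i^*\circ\sigma_\lambda)\circ\sigma_\mu
 =(\sigma_\nu)^\mu\circ\ult\mu F(h_i^*)\circ\sigma_\mu .
\end{align*}
Since $F$ is subequivariant, we may cancel $(\sigma_\nu)^\mu$.
\end{proof}

\subsection{Families that agree on a submodel}
Given a model $M$, let $M^\sharp$ be its expansion by a relation symbol for every subset of every finite product of sorts, and let $L^\sharp$ be the resulting language. Each ultrapower $M^\nu$ is an elementary extension of $M^\sharp$. Suppose that $M\preceq K$ and that $f\colon K\to M^\nu$ is an embedding \emph{over $M$}, meaning that it extends $\delta_M$. The \emph{colour} of $f$ is the $L^\sharp$-type over $M$ of the tuple $(f(k))_{k\in K}$.

\begin{lemma}\label{lem:colour}
Let $(f_i\colon K\to M^\nu)$ and $(f'_i\colon K\to M^{\nu'})$ be families of embeddings over $M$, such that $f_i$ and $f'_i$ have the same colour for each $i$. Then $(f_i)$ is good if and only if $(f'_i)$ is good.
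\end{lemma}
\begin{proof}
Let $J,J'$ be the sets underlying $\nu,\nu'$, and fix $i$. For each $k\in K$ choose representatives $f_i(k)=[k_j]$ and $f'_i(k)=[k'_{j'}]$. We claim that the following subsets of $J\times J'$ have the finite intersection property:
\[ A\times A'\quad(A\in\nu,\ A'\in\nu'),\qquad \{(j,j')\mid k_j=k'_{j'}\}\quad(k\in K). \]
Given $A$, $A'$ and a finite tuple $k$, consider the relation $R\coloneqq\{k_j\mid j\in A\}$ on $M$. It holds of $f_i(k)$, and hence of $f'_i(k)$, because the colours agree. So $k'_{j'}\in R$ for some $j'\in A'$, which proves the claim.

Let $\lambda_i$ be an ultrafilter containing these sets. The projections are maps $\pi\colon\lambda_i\to\nu$ and $\pi'\colon\lambda_i\to\nu'$ with $\pi^*f_i=\pi'^*f'_i$. By Lemma \ref{lem:basic}(1), we obtain a single ultrafilter $\lambda$ and maps $h_i\colon\lambda\to\nu$, $h'_i\colon\lambda\to\nu'$ such that $h_i^*f_i=h_i'^*f'_i$ for all $i$. Now apply parts (2) and (3) of Lemma \ref{lem:good}.
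\end{proof}

\begin{proposition}\label{prop:submodel}
If the embeddings $f_i\colon K\to N$ all agree on an elementary substructure $M\preceq K$, then the family $(f_i)$ is good.
\end{proposition}
\begin{proof}
By Lemmas \ref{lem:basic}(2) and \ref{lem:good}, we may compose with a single embedding and assume that the $f_i$ are embeddings $K\to M^\nu$ over $M$. Apply Lemma \ref{lem:ramsey} to $M^\sharp$ and $q\coloneqq\tp(K/M)$. The colour $z_i$ of $f_i$ is an element of the set $Z$ considered there.

By Lemma \ref{lem:basic}(2) for the language $L^\sharp$, we may take the tuples $a_z,b_z$ to lie in an ultrapower $M^\lambda$. They are then embeddings $K\to M^\lambda$ over $M$, of colours $z$ and $z_*$ respectively. The families $(a_z)$ and $(b_z)$ have the same type in the language of $T$. By amalgamation, there are embeddings $j,j'\colon M^\lambda\to N'$ in $\Mod(T)$ with $ja_z=j'b_z$ for all $z\in Z$.

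The constant family with value $b_{z_*}$ is good. By Lemma \ref{lem:colour}, so is $(b_{z_i})_{i\in I}$. By Lemma \ref{lem:good}, so is $(j'b_{z_i})=(ja_{z_i})$, and therefore so is $(a_{z_i})$. A second application of Lemma \ref{lem:colour} shows that $(f_i)$ is good.
\end{proof}

\subsection{Arbitrary families}
To treat the general case, we pass to automorphisms.

\begin{lemma}\label{lem:monster}
Let $T$ be complete. Suppose that, for all sufficiently large $\kappa$, every family of automorphisms of a monster model is good. Then every family of embeddings is good.
\end{lemma}
\begin{proof}
Given $(f_i\colon K\to N)$, take $\kappa>|N|$ and choose embeddings $e\colon K\to\MM$ and $j\colon N\to\MM$. By homogeneity, $jf_i=g_ie$ for some $g_i\in G$. By Lemma \ref{lem:good}, the family $(g_ie)$ is good, and hence so is $(f_i)$.
\end{proof}

\begin{proposition}\label{prop:allgood}
If $T$ is complete and $\Gal(T)$ is finite, then every family of embeddings is good.
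\end{proposition}
\begin{proof}
By Corollary \ref{cor:bounded}, a family of automorphisms of a monster model is a pointwise composite of $2n+1$ families, each taking its values in one of $\Gamma$, $G_{M_1}$ and $G_{M_2}$. These families are good by Lemma \ref{lem:good}(1) and Proposition \ref{prop:submodel}, so their composite is good. Conclude by Lemma \ref{lem:monster}.
\end{proof}

\section{From ultrapowers to ultraproducts}\label{sec:extension}

Throughout this section $T$ is complete. Any family of models $(M_i)$ then admits a \emph{cocone}, that is, a family of embeddings $e_i\colon M_i\to N$ into a single model, and $\ult\mu M_i$ embeds in the ultrapower $N^\mu$. We use this to extend $\sigma$ to all ultraproducts.

\begin{proposition}\label{prop:extend}
Let $F$ be subequivariant, and suppose that every family of embeddings is good, for every ultrafilter. Then $F$ has a left ultrafunctor structure $\sbar$ that agrees with $\sigma$ on constant families.
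\end{proposition}
\begin{proof}
We construct $\sbar$ so that, for every cocone $(e_i\colon M_i\to N)$,
\begin{equation}\label{eq:cocone}
\ult\mu F(e_i)\circ\sbar_\mu=\sigma_{\mu,N}\circ F(\ult\mu e_i).
\end{equation}
The map $\ult\mu F(e_i)$ is injective by Lemma \ref{lem:equaliser}, so any one cocone determines $\sbar_\mu$.

\emph{Existence.} Fix a cocone. Choose $r_i\colon N\to M_i^\nu$ with $r_ie_i=\delta_{M_i}$, and put $v_i\coloneqq e_i^\nu r_i\colon N\to N^\nu$. Then $v_ie_i=\delta_Ne_i$. Given $x\in F(\ult\mu M_i)$, write $\sigma F(\ult\mu e_i)x=[y_i]$. Since $(v_i)$ and the constant family $(\delta_N)$ are good,
\[ [F(v_i)y_i]=\sigma F(\ult\mu v_ie_i)x=\sigma F(\ult\mu \delta_Ne_i)x=[F(\delta_N)y_i]. \]
By Lemma \ref{lem:equaliser}, $y_i$ lies in the image of $F(e_i)$ for almost all $i$. Hence there is a map $\sbar_\mu$ satisfying \eqref{eq:cocone} for this cocone.

\emph{Independence of the cocone.} Let $(e'_i\colon M_i\to N')$ be another cocone. Amalgamate $N$ and $N'$ over each $M_i$, and then amalgamate the results over $N'$. This gives $j\colon N'\to N''$ and $k_i\colon N\to N''$ with $k_ie_i=je'_i$. As $(k_i)$ is good,
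\begin{align*}
F(j)^\mu\circ\ult\mu F(e'_i)\circ\sbar_\mu
&=\ult\mu F(k_i)\circ\sigma\circ F(\ult\mu e_i)\\
&=\sigma\circ F(\ult\mu k_ie_i)
=F(j)^\mu\circ\sigma\circ F(\ult\mu e'_i).
\end{align*}
Cancelling $F(j)^\mu$ gives \eqref{eq:cocone} for $(e'_i)$. The cocone of identities shows that $\sbar=\sigma$ on constant families.

\emph{The axioms.} For (L0), let $f_i\colon M_i\to M'_i$ be embeddings. Choose a cocone $(e_i)$ on $(M'_i)$, apply \eqref{eq:cocone} to $(e_i)$ and to $(e_if_i)$, and cancel $\ult\mu F(e_i)$.

By (L0), all the maps in (L1) and (L2) are natural in the family of models. Since $F$ sends embeddings to injections, it suffices to check these two axioms for a constant family with value $N$. Then (L1) is \eqref{eq:diag}.

For (L2), choose an ultrafilter $\lambda$ with maps $h_i\colon\lambda\to\nu_i$. The function $h(i,l)\coloneqq h_i(l)$ is a map $\mu\otimes\lambda\to\rho$, and $(\ult\mu h_i^*)\circ\Delta=h^*$. Using naturality of $\sigma$ in the ultrafilter, (L0) and associativity, we find:
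\begin{align*}
\ult\mu h_i^*\circ\ult\mu\sigma_{\nu_i}\circ\sbar_\mu\circ F(\Delta)
&=(\sigma_\lambda)^\mu\circ\ult\mu F(h_i^*)\circ\sbar_\mu\circ F(\Delta)\\
&=(\sigma_\lambda)^\mu\circ\sigma_\mu\circ F(\ult\mu h_i^*\circ\Delta)\\
&=\sigma_{\mu\otimes\lambda}\circ F(h^*)
=h^*\circ\sigma_\rho
=\ult\mu h_i^*\circ\Delta\circ\sigma_\rho .
\end{align*}
The map $\ult\mu h_i^*$ is injective, so (L2) follows.
\end{proof}

It remains to recognise the sheaves that arise in this way.

\begin{lemma}\label{lem:recognise}
Let $X$ be a sheaf in $\Sh(T)$.
\begin{enumerate}
\item If $X$ is strict ind-definable and its maps $\sigma$ are surjective, then $X$ is definable.
\item If its maps $\sigma$ are injective, then $X$ is strict ind-definable.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), write $X=\bigcup_{\alpha\in A}X_\alpha$ as a directed union of definable sets, and suppose that no $X_\alpha$ equals $X$. Fix a model $M$. As $T$ is complete, a proper inclusion of definable sets remains proper in $M$, so we can choose $x_\alpha\in X(M)\setminus X_\alpha(M)$ for each $\alpha$. Let $\mu$ be an ultrafilter on $A$ containing all the sets $\{\alpha\mid\alpha\geq\beta\}$. Then $[x_\alpha]$ lies in no $X_\beta(M)^\mu$, so it is not in the image of $\sigma_{\mu,M}$. This is a contradiction.

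For (2), note that $X$ is the directed union of the images of the maps $p\colon D\to X$ with $D$ definable. The kernel pair $E$ of such a map is a subsheaf of $D\times D$, and so it is strict ind-definable. If $(a_i,b_i)\in E(M)$ for all $i$, then $\sigma(p[a_i])=[pa_i]=[pb_i]=\sigma(p[b_i])$, whence $p[a_i]=p[b_i]$. So the maps $\sigma$ of $E$ are surjective. By (1), $E$ is definable, and therefore so is the image $D/E$ of $p$.
\end{proof}

\begin{theorem}\label{thm:criterion}
For complete $T$, evaluation $\sInd(T)\to\Sub(\Mod(T),\Set)$ is fully faithful. A functor $F$ lies in its essential image if and only if every family of embeddings is good for $F$, for every ultrafilter. If such an $F$ is equivariant, then it is definable.
\end{theorem}
\begin{proof}
The maps $\sbar$ of a sheaf satisfy \eqref{eq:cocone}, by (L0). Hence a natural transformation between the stalk functors of two sheaves that commutes with $\sigma$ also commutes with $\sbar$. Full faithfulness now follows from Theorem \ref{thm:lurie}.

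For a sheaf, every family is good by (L0). Conversely, if every family is good for $F$, then $F$ comes from a sheaf by Proposition \ref{prop:extend} and Theorem \ref{thm:lurie}. Lemma \ref{lem:recognise} completes the proof.
\end{proof}

\section{Reconstruction}\label{sec:reconstruction}

We can now assemble the main results. We first treat theories with finite Lascar groupoid, and then reduce arbitrary theories to this case by naming a model.

\subsection{Theories with finite Lascar groupoid}

\begin{theorem}[Ultrapowers suffice]\label{thm:main}
For a first-order theory $T$, the following are equivalent:
\begin{enumerate}
\item $T$ has finite Lascar groupoid;
\item evaluation is an equivalence $\sInd(T)\simeq\Sub(\Mod(T),\Set)$.
\end{enumerate}
In this case, evaluation restricts to an equivalence $\Def(T)\simeq\Act(\Mod(T),\Set)$.
\end{theorem}
\begin{proof}
Assume (1). Each completion of $T$ is isolated by a sentence, so all four categories in the statement split as products over the completions. We may thus assume that $T$ is complete. Then (2) and the final claim follow from Proposition \ref{prop:allgood} and Theorem \ref{thm:criterion}.

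Assume (2), and let $T'$ be a completion of $T$. The functor with value $1$ on the models of $T'$ and value $\emptyset$ elsewhere is equivariant. Being a union of definable sets, it is non-empty on an open set of completions. So $T'$ is isolated, and by compactness there are finitely many completions.

Let $\Pi$ be the groupoid obtained by inverting all arrows of $\Mod(T)$. Fix a model $K$ of $T'$ and put $\Lambda(N)\coloneqq\Pi(K,N)$. The maps
\[ \sigma_{\mu,N}\coloneqq\delta_{\Lambda(N)}\circ\Lambda(\delta_N)^{-1} \]
make $\Lambda$ subequivariant: each axiom holds after precomposing with the bijection $\Lambda(\delta)$. By (2), there is a definable subfunctor $D\subseteq\Lambda$ with $D(K)\neq\emptyset$. For each $\mu$, the set $D(K)^\mu=\sigma(D(K^\mu))$ is contained in the diagonal of $\Lambda(K)^\mu$, which forces $D(K)$ to be finite. Then $D$ has the same finite size in all models of $T'$, so it sends embeddings to bijections. It is therefore a non-empty subfunctor of $\Pi(K,-)$ on the groupoid $\Pi$, and so $D=\Lambda$. Thus $\Pi(K,K)$ is finite, and this group is $\Gal(T')$ by Theorem \ref{thm:CCY}.
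\end{proof}

\begin{corollary}\label{cor:duality}
If $T$ has finite Lascar groupoid, then for every small pretopos $P$,
\[ \Pretop(P,\Def(T))\simeq\Act(\Mod(T),\Mod(P)). \]
In particular, every equivariant equivalence $\Mod(T)\to\Mod(P)$ is induced by an equivalence $P\to\Def(T)$.
\end{corollary}
\begin{proof}
The category $\Mod(P)$ is a full subcategory of $[P,\Set]$, closed under the pointwise action. So an equivariant functor $\Mod(T)\to\Mod(P)$ is the same as a functor $P\to\Act(\Mod(T),\Set)\simeq\Def(T)$ whose composite with each model of $T$ is a morphism of pretoposes. By the completeness theorem, the models are jointly conservative, so this condition says that the functor is itself a morphism of pretoposes. The last claim follows from Theorem \ref{thm:MR}.
\end{proof}

\subsection{Arbitrary theories}
An embedding $f\colon M\to N$ induces a change of parameters $f_*\colon\Def(T_M)\to\Def(T_N)$. Let $\lim_M\Def(T_M)$ denote the pseudolimit of this diagram. An object consists of sets $X_M\in\Def(T_M)$, one for each model, together with definable bijections $c_f\colon f_*X_M\to X_N$ compatible with identities and composition.

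\begin{theorem}\label{thm:general}
For every first-order theory $T$, there is an equivalence
\[ \Act(\Mod(T),\Set)\simeq{\textstyle\lim_M}\Def(T_M). \]
\end{theorem}
\begin{proof}
Write $C\coloneqq\Mod(T)$. By Example \ref{ex:trivial} and Theorem \ref{thm:main}, we have $\Def(T_M)\simeq\Act(M/C,\Set)$, and $f_*$ corresponds to restriction along $N/C\to M/C$. It remains to show that restriction
\[ \Act(C,\Set)\to{\textstyle\lim_M}\Act(M/C,\Set) \]
is an equivalence.

Given $(X_M,c_f)$, put $F(N)\coloneqq X_N(\id_N)$. For $f\colon M\to N$, the component of $c_f$ at $\id_N$ is a bijection $\gamma_f\colon X_M(f)\to F(N)$. For $g\colon N\to N'$, regard $g$ as an arrow $\id_N\to g$ of $N/C$ and put $F(g)\coloneqq\gamma_g\circ X_N(g)$. Naturality of $c_f$ and compatibility with composition give $\gamma_{gf}\circ X_M(g)=F(g)\circ\gamma_f$. Hence $F$ is a functor, and $\gamma$ identifies $X_M$ with the restriction of $F$ to $M/C$, compatibly with the $c_f$.

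Transporting the equivariance of $X_M$ along $\gamma$ gives a bijection $F(N^\mu)\to F(N)^\mu$ for each $f\colon M\to N$. It does not depend on $(M,f)$, because $c_f$ is equivariant. These bijections satisfy the axioms, since each instance of an axiom takes place in a single coslice. So restriction is essentially surjective. In the same way, a compatible family of transformations is the restriction of a unique transformation, given by its components at the objects $\id_N$.
\end{proof}

We call two structures \emph{bi-interpretable with parameters} if their elementary diagrams are bi-interpretable.

\begin{corollary}\label{cor:structures}
Two structures are bi-interpretable with parameters if and only if their categories of elementary extensions are equivalent as $\U$-categories. In particular, an equivariant equivalence $\Phi\colon\Mod(T')\to\Mod(T)$ induces an equivalence $\Def(T_{\Phi(N)})\to\Def(T'_N)$ for every model $N$ of $T'$.
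\end{corollary}
\begin{proof}
Apply Corollary \ref{cor:duality} to the elementary diagrams. For the second claim, note that $\Phi$ induces an equivalence $N/\Mod(T')\to\Phi(N)/\Mod(T)$, which is equivariant by \eqref{eq:diag}.
\end{proof}

\subsection{Eliminating the parameters}
The parameters in Corollary \ref{cor:structures} can often be removed even when the Lascar group is infinite. We use the familiar device of gluing a definable family along unique isomorphisms (cf.\ \cite{Hru12}).

\begin{theorem}\label{thm:rigid}
Let $T$ be a complete theory in a finite language. Suppose that no model of $T$ has a non-identity automorphism that is definable with parameters. Then, for any theory $T'$, every equivariant equivalence $\Phi\colon\Mod(T')\to\Mod(T)$ is induced by an equivalence $\Def(T)\to\Def(T')$.
\end{theorem}
\begin{proof}
The category $\Mod(T')$ is connected, so $T'$ is complete. Fix a model $M$ of $T'$. By Corollary \ref{cor:duality}, the restriction of $\Phi$ to $M/\Mod(T')$ is an interpretation of $T$ in $T'_M$. As the language of $T$ is finite, it uses only a finite tuple $m$ of parameters. We obtain a family of structures $A_y$, definable in $T'$, and isomorphisms $\iota_e\colon\Phi(N)\cong A_{e(m)}(N)$ that are natural and equivariant in $e\colon M\to N$. For embeddings $e,e'\colon M\to N$, we make two observations.
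\begin{enumerate}
\item[(a)] The isomorphism $\iota_{e'}\iota_e^{-1}$ is definable with parameters in $N$. Indeed, it is a component of an equivariant transformation between definable functors on $N/\Mod(T')$, so Theorem \ref{thm:main} applies.
\item[(b)] The structure $A_{e(m)}(N)$ has no non-identity automorphism definable with parameters in $N$. Indeed, by Corollary \ref{cor:structures}, such an automorphism would be definable with parameters in $\Phi(N)$.
\end{enumerate}

Any two realisations $y,y'$ of $\tp(m)$ in a monster model have the form $e(m),e'(m)$. So $A_y$ and $A_{y'}$ are definably isomorphic, by (a). Since the language is finite, the assertion that some instance of a given formula defines such an isomorphism is first-order in $y,y'$. By compactness, there is $\psi(y)\in\tp(m)$ such that finitely many formulas provide isomorphisms $A_y\cong A_{y'}$ for all $y,y'$ satisfying $\psi$. By (b), these are the only definable isomorphisms between these structures.

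They therefore form a parameter-free definable equivalence relation on the disjoint union of the $A_y$. The quotient is an interpretation $A$ of $T$ in $T'$. By (a) and (b), the composite $\Phi(N)\cong A_{e(m)}(N)\cong A(N)$ does not depend on $e$. Thus $\Phi$ and $A$ are equivariantly isomorphic on the full subcategory of those models into which $M$ embeds.

This subcategory contains all sufficiently large monster models and their ultrapowers. Hence, for each $X\in\Def(T)$, every family of automorphisms of such a monster model is good for the functor $X\circ\Phi$. By Lemma \ref{lem:monster} and Theorem \ref{thm:criterion}, this functor is definable. As in Corollary \ref{cor:duality}, it follows that $\Phi$ is induced by an interpretation, which is an equivalence by Theorem \ref{thm:MR}.
\end{proof}

\begin{example}
The theory of algebraically closed fields of characteristic $0$ has as its Lascar group the absolute Galois group of $\QQ$. A definable automorphism of such a field is additive and generically rational, so it has the form $x\mapsto cx$, and then $c=1$. Theorem \ref{thm:rigid} therefore applies.
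\end{example}

\section{What cannot be discarded}\label{sec:sharp}

We finish by testing the remaining ingredients of the duality.

\subsection{Associativity}
The associativity axiom was essential in Lemma \ref{lem:good}(3). Without it, reconstruction fails even if all ultraproducts are available.

\begin{theorem}\label{thm:pre}
There are countable, complete, strongly minimal theories $T_2$ and $T_3$, with trivial Lascar groups, such that:
\begin{enumerate}
\item there is an equivalence $\Phi\colon\Mod(T_2)\to\Mod(T_3)$ with isomorphisms $\Phi(\ult\mu M_i)\cong\ult\mu\Phi(M_i)$ that are natural in $(M_i)$, are canonical for principal $\mu$, and commute with all reindexing maps;
\item $T_2$ and $T_3$ are not bi-interpretable.
\end{enumerate}
\end{theorem}
\begin{proof}
For $p\in\{2,3\}$, let $C_p\coloneqq\coprod_{n\geq1}\ZZ/p^n$, with the permutation $s(x)=x+1$ and a constant for every element. Let $T_p$ be its theory. Each power $s^k$ with $k\neq0$ has finitely many fixed points, so every model has the form $C_p\sqcup A$ for a free $\ZZ$-set $A$.

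Every inclusion $M\subseteq N$ of structures of this form is elementary: elementary extensions of $M$ and of $N$ of the same large cardinality are isomorphic over $M$, by counting orbits. It follows that $\Mod(T_p)$ is equivalent to the category of free $\ZZ$-sets and equivariant injections. It also follows that there is just one non-realised $1$-type over each model, so $T_p$ is strongly minimal. The Lascar group is trivial by Example \ref{ex:trivial}.

For (1), put $\Phi(C_2\sqcup A)\coloneqq C_3\sqcup A$. Writing $D_p(\mu)\coloneqq C_p^\mu\setminus\delta(C_p)$, we have
\[ \ult\mu(C_p\sqcup A_i)=C_p\sqcup D_p(\mu)\sqcup\ult\mu A_i. \]
The reindexing maps respect this decomposition, and $D_p(\mu)$ is empty for principal $\mu$. So it suffices to find isomorphisms of $\ZZ$-sets $D_2(\mu)\cong D_3(\mu)$ that are natural in $\mu$.

Let $\Omega_p$ be the set of non-principal ultrafilters on $C_p$. The group $\ZZ$ acts freely on $\Omega_p$: for $k\neq0$, a cofinite subset of $C_p$ splits into three sets, each disjoint from its image under $s^k$. Call two ultrafilters \emph{isomorphic} if they correspond under a bijection between large subsets. Each isomorphism class of non-principal ultrafilters on countable sets has exactly $2^{\aleph_0}$ members in $\Omega_p$. The upper bound holds by counting bijections, and the lower bound by placing a copy on each member of an almost disjoint family. Each class thus consists of $2^{\aleph_0}$ orbits.

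We may therefore choose orbit representatives in $\Omega_2$ and $\Omega_3$, a bijection $V\mapsto V'$ between them, and isomorphisms $t_V\colon V\to V'$. Each element of $D_2(\mu)$ is uniquely of the form $s^k[f]$, where $V\coloneqq f_*\mu$ is a representative. Sending it to $s^k[t_Vf]$ gives an isomorphism $D_2(\mu)\cong D_3(\mu)$ that commutes with reindexing.

For (2), suppose that $\Def(T_2)\simeq\Def(T_3)$. Regard the two home sorts $(S,s)$ and $(S',s')$ as definable sets of one theory. Up to isomorphism, there is a unique model $N$ with automorphism group $\ZZ$, and it satisfies $S(N)=C_2\sqcup\ZZ$ and $S'(N)=C_3\sqcup\ZZ$. Choose non-constant elements $a\in S(N)$ and $a'\in S'(N)$. All of $N$ is definable from either of them. So $a'=f(a)$ for a definable injection $f$ from a subset of $S$ to $S'$.

The automorphism of $N$ that sends $a$ to $s(a)$ generates the automorphism group. It must therefore send $a'$ to $s'^{\epsilon}(a')$, where $\epsilon=\pm1$. Hence the equation $f(s(x))=s'^{\epsilon}(f(x))$ holds at $a$. By strong minimality, it holds at all but finitely many $x\in S$. In the prime model, $f$ then maps some cycle of $C_2$ bijectively onto a cycle of $C_3$. This is impossible, as $2^n\neq3^m$ for $n,m\geq1$.
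\end{proof}

\subsection{Further examples}
Our last three examples concern the Lascar group, the injectivity of $\sigma$, and the size of the index sets.

\begin{example}\label{ex:profinite}
Parameters cannot always be eliminated, even for complete theories. For a profinite group $\Gamma$, let $T_\Gamma$ be the complete theory whose definable sets are the finite continuous $\Gamma$-sets. It determines $\Gamma$ as a topological group. However, $\Mod(T_\Gamma)$ is a connected groupoid with vertex group $\Gamma$, in which every diagonal $\delta_M$ is invertible. As a $\U$-category, it thus depends only on the abstract group.

Now take $\Gamma\coloneqq\prod_{n\geq1}\ZZ/2^n$, as in \cite{Kie13}. The diagonal copy of the $2$-adic integers $\ZZ_2$ is a pure subgroup with quotient $\Gamma$, and it splits off because it is compact. So $\Gamma\cong\ZZ_2\times\Gamma$ as abstract groups. They are not isomorphic as topological groups, since torsion is dense only in the first.
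\end{example}

\begin{example}
Theorem \ref{thm:main} does not extend to all colax equivariant functors. Let $T$ be the theory of an infinite set, and put $F(M)\coloneqq M\times\{0,1\}$. Define $\sigma([a_i],t)$ to be $[(a_i,t)]$ if $[a_i]$ lies on the diagonal, and $[(a_i,0)]$ otherwise. This is associative, because an element of $(M^\nu)^\mu$ lies in $M$ exactly when it is constant with a value that lies in $M$.

Let $\mu$ be non-principal, and let $f_i\colon K\to N$ be embeddings that take pairwise distinct values at some $k\in K$. The square defining goodness fails to commute at $(\delta(k),1)$. So $F$ does not come from a sheaf.
\end{example}

\begin{example}
Countable index sets do not suffice for countable theories, even in Makkai's original theorem. Let $T$ be the theory of ordered $\QQ$-vector spaces with a positive constant $1$. We construct definable injections $j_{\alpha\beta}\colon[0,1)\to[0,1)$, for $\alpha<\beta<\omega_1$, that are compatible with composition. Each will be increasing and piecewise linear, with image $[0,q)$ for a rational $q<1$.

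Put $j_{\alpha,\alpha+1}(x)\coloneqq x/2$. At a limit $\alpha=\sup_n\alpha_n$, choose $j_{\alpha_n\alpha}$ with image $[0,1-2^{-n-1})$ by induction on $n$, extending the previous choice linearly over the remaining interval. The other maps are determined by composition.

The colimit $X$ is a strict ind-definable version of the long line. It commutes with every ultraproduct over a countable index set, because countably many of its elements always lie in one stage of the union. But $X(\QQ)$ is uncountable, so $X$ is not definable.
\end{example}

\end{document}
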